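\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=2.5em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Artin reciprocity and class groups]{Artin reciprocity and the class group of a metabelian extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Since the work of Ribet, congruences between cusp forms and Eisenstein series have been a source of theorems about class groups. Recently, Hsu, Pozzi, Wake, and Wang-Erickson used such congruences to explain why certain primes of a metabelian number field split in an unramified central extension. Their theorem assumes that a Galois deformation ring has a quotient of a prescribed shape. We prove the splitting unconditionally, by applying Artin's product formula to a single element. The proof uses no modular forms, deformation rings, or Massey products.
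\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec: intro}

Ribet \cite{ribet1976} built unramified extensions of cyclotomic fields out of Eisenstein congruences, and Mazur \cite{mazur1977} asked what the number of such congruences at prime level means arithmetically. The answers of Calegari and Emerton \cite{CE2005} and of Wake and Wang-Erickson \cite{WWE} involve class groups and Massey products. At a level with two prime factors, Hsu, Wake, and Wang-Erickson \cite{part1,part2} showed that the size of the relevant deformation ring is governed by two conditions on the splitting of primes in solvable number fields. One of the two held in every example they computed. Together with Pozzi \cite{HPWW}, they later gave a conditional proof that it always holds. In this paper, we deduce it directly from Artin's reciprocity law.

\subsection{A metabelian field and its class group}
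\label{subsec: intro field}
Let $p \geq 5$, $\ell_0$, and $\ell_1$ be primes such that
\begin{equation}
\label{eq: hypotheses}
\ell_0 \equiv 1 \ (\mathrm{mod}\ p), \qquad
\ell_1 \not\equiv 0,1 \ (\mathrm{mod}\ p), \qquad
\ell_1 \text{ is a $p$th power modulo } \ell_0.
\end{equation}
Write $\zeta$ for a primitive $p$th root of unity and $\omega$ for the mod-$p$ cyclotomic character. The field of interest is built from a cyclic extension $L/\Q(\zeta)$ of degree $p$, characterized as follows \cite[Lem.\ 3.9]{CE2005}: it is Galois over $\Q$, conjugation on $\Gal(L/\Q(\zeta))$ is given by $\omega^{-1}$, and $L/\Q(\zeta)$ is split above $p$ and ramified exactly above $\ell_0$. Put
\[
M = L(\sqrt[p]{\ell_1}), \qquad G = \Gal(M/\Q).
\]

For a $G$-module $X$, let $X_{p,G}$ denote the $G$-coinvariants of $X/pX$. For a set $S$ of primes of $M$, let $\Cl_S(M)$ be the quotient of $\Cl(M)$ by the classes of the primes in $S$.\footnote{Thus $\Cl_S(M)_{p,G}$ is the group defined in \cite[\S1.2]{HPWW}. The corresponding class field is Galois over $\Q$, and its Galois group over $M$ is \emph{central} in its Galois group over $\Q$; compare \cite[\S1.2]{part2}.} Writing $T_0$ for the set of primes above $\ell_0$ and $T$ for the set of primes above $N=\ell_0\ell_1$, the property observed in \cite{part2} is that
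\begin{equation}
\label{eq: injective}
\Cl_{T_0}(M)_{p,G} \to \Cl_{T}(M)_{p,G} \quad \text{is injective.}
\end{equation}

\subsection{The approach through Eisenstein congruences}
\label{subsec: intro previous}
The main theorem of \cite{HPWW} concerns the case where, in addition to \eqref{eq: hypotheses}, one has $\ell_1 \not\equiv -1 \pmod p$ and the Eisenstein-local cuspidal Hecke algebras of levels $\ell_0$ and $N$ have ranks $1$ and $2$. It states that \eqref{eq: injective} holds provided that a certain pseudodeformation ring has a suitable surjection onto $\F_p[y,z]/(y^3,y^2-\mu z^2,yz)$ with $\mu \in \F_p^\times$ \cite[Thm.\ 1.1]{HPWW}. The surjection yields a Galois representation in a generalized matrix algebra, one coordinate of which trivializes a triple Massey product, and results of \cite{part1,part2} translate this into \eqref{eq: injective}. The surjection itself is derived in \cite[\S5]{HPWW} from an $R=\bT$ conjecture and two further assumptions.

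\subsection{The approach through reciprocity}
\label{subsec: intro result}
We show that \eqref{eq: hypotheses} alone implies \eqref{eq: injective}, and that there is no need to divide by the primes above $\ell_0$.

\begin{thm}
\label{thm: main}
Let $p \geq 5$, $\ell_0$, and $\ell_1$ be primes satisfying \eqref{eq: hypotheses}. Then every prime of $M$ above $\ell_1$ has trivial class in $\Cl(M)_{p,G}$. In particular, the map $\Cl_{T_0}(M)_{p,G} \to \Cl_{T}(M)_{p,G}$ is injective.
\end{thm}

This contains \cite[Thm.\ 1.1]{HPWW}. The proof, in \S\ref{sec: proof}, runs as follows. The class field of $\Cl(M)_{p,G}$ is abelian over $\Q(\zeta,\sqrt[p]{\ell_1})$, so the local Artin symbols of $\sqrt[p]{\ell_1}$ are defined and sum to zero. The primes above $\ell_1$ contribute a prime-to-$p$ multiple of the class in question. The primes above $\ell_0$ fall into orbits of size $p$, and each orbit contributes nothing, because the values of a quadratic polynomial on $\F_p$ sum to zero when $p \geq 5$.

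The method has classical precedents. Viewing a central extension of a bicyclic field as an abelian extension of an intermediate field is a standard device (see, for example, \cite{FK1993}), and the computations of \cite{part2} are also carried out over $\Q(\zeta,\sqrt[p]{\ell_1})$. Our use of the product formula over a Kummer extension is analogous to the proof of R\'edei's reciprocity law by quadratic reciprocity over a quadratic field; see Stevenhagen \cite{stevenhagen}, who builds on work of R\'edei and Corsman.

\subsection{A consequence for deformation rings}
\label{subsec: intro consequence}
Suppose further that $\ell_1 \not\equiv -1 \pmod p$ and that exactly one cusp form of weight $2$ and level $\ell_0$ is Eisenstein modulo $p$. Let $R_N$ be the level-$N$ pseudodeformation ring of \cite{part1}, and let $\alpha^2+\beta \in \F_p$ be the invariant defined there. By \cite[Thm.\ 1.1.1]{part1} and \cite[Prop.\ 6.1.2]{part2}, the inequality $\dim_{\F_p} R_N/pR_N>3$ is equivalent to the conjunction of \eqref{eq: injective} and $\alpha^2+\beta=0$. Theorem \ref{thm: main} removes the first condition.

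\begin{cor}
In this situation, $\dim_{\F_p} R_N/pR_N>3$ if and only if $\alpha^2+\beta=0$.
\end{cor}

Our argument does not bear on the $R=\bT$ conjecture used in \cite{HPWW}, or on the existence of the surjection described in \S\ref{subsec: intro previous}.

\subsection{Running assumptions and notation}
\label{subsec: conventions}
From now on we assume only that $p \geq 5$ and that \eqref{eq: hypotheses} holds. Fix a $p$th root $\theta$ of $\ell_1$, and let $K=\Q(\zeta,\theta)$, so that $M=KL$. These fields are totally complex, so infinite places play no role. Class groups and abelian Galois groups are written additively.

\section{Algebraic number theory and class field theory}
\label{sec: setup}

In this section, we determine how $\ell_0$ and $\ell_1$ decompose and recall the form of the reciprocity law that we need.

\subsection{The primes above $\ell_0$ and $\ell_1$}
\label{subsec: primes}
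Since $M=KL$, the extension $M/\Q(\zeta)$ is abelian, and $M/K$ is cyclic of degree dividing $p$ and unramified away from $\ell_0$.

\begin{lem}
\label{lem: primes}
Under the running assumptions, the following hold.
\begin{enumerate}[label=(\roman*)]
\item \label{part: ell0} Every prime of $\Q(\zeta)$ above $\ell_0$ splits completely in $K$.
\item \label{part: ell1} The number $g$ of primes of $K$ above $\ell_1$ divides $p-1$. Each such prime $v$ satisfies $\ord_v(\theta)=1$ and splits completely in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
By Hensel's lemma, $\ell_1$ is a $p$th power in $\Q_{\ell_0}$, which gives \ref{part: ell0}.

The polynomial $X^p-\ell_1$ is Eisenstein at each prime of $\Q(\zeta)$ above $\ell_1$. These primes are therefore totally ramified in $K$, with $\theta$ as a uniformizer, and $g$ divides $[\Q(\zeta):\Q]=p-1$. A decomposition group at $\ell_1$ in $\Gal(L/\Q)$ is generated by a Frobenius element, which acts on $\Gal(L/\Q(\zeta))$ by the scalar $\ell_1^{-1} \neq 1$ and hence commutes with no nontrivial element of it. So the decomposition group meets $\Gal(L/\Q(\zeta))$ trivially. Thus the primes above $\ell_1$ split completely in $L/\Q(\zeta)$, and so also in $M/K$.
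\end{proof}

\subsection{The reciprocity law}
\label{subsec: CFT}
We use the following textbook facts \cite[Chs.\ IV--VI]{neukirch}. First, the Artin map, which sends the class of a prime to its Frobenius element, is a $G$-equivariant isomorphism from $\Cl(M)$ to the Galois group over $M$ of the Hilbert class field. Second, for a finite abelian extension $E/K$, the local Artin maps give homomorphisms $r_v : K^\times \to \Gal(E/K)$, one for each prime $v$ of $K$, with these properties for $u \in K^\times$.
\begin{enumerate}[label=(\alph*)]
\item \label{part: local} If $\ord_v(u)=0$, then $r_v(u)$ lies in the inertia group at $v$. If $v$ is unramified in $E$, then $r_v(u)=\ord_v(u)\,\Fr_v$.
\item \label{part: equivariant} If $E/\Q$ is Galois and $\tau \in \Gal(K/\Q)$, then $r_{\tau v}(\tau u)=\tau\, r_v(u)$, where $\tau$ acts on $\Gal(E/K)$ by conjugation.
\item \label{part: product} (Artin's product formula.) $\sum_v r_v(u)=0$.
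\end{enumerate}

\section{The product formula and the vanishing of an ideal class}
\label{sec: proof}

We now apply the product formula to $u=\theta$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $Z=\Cl(M)_{p,G}$. The primes of $M$ above $\ell_1$ are conjugate under $G$, so they all have the same class $z \in Z$. The image of $z$ generates the kernel of $\Cl_{T_0}(M)_{p,G} \to \Cl_{T}(M)_{p,G}$, so it suffices to prove that $z=0$.

Let $E/M$ be the unramified abelian extension with $\Gal(E/M)=Z$. By equivariance of the Artin map, $E/\Q$ is Galois and $Z$ is central in $\Gal(E/\Q)$. The group $A=\Gal(E/K)$ is abelian, because its quotient by the central subgroup $Z$ is the cyclic group $\Gal(M/K)$. Let $r_v : K^\times \to A$ be the local Artin maps.

Let $\sigma$ be the generator of $\Gal(K/\Q(\zeta))$ with $\sigma\theta=\zeta^{-1}\theta$, and let $\delta=\sigma-1$, acting on $A$. Then $\delta A \subset Z$ because $M/\Q(\zeta)$ is abelian, and $\delta Z=0$ because $Z$ is central. Hence $\delta^2=0$, and
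\begin{equation}
\label{eq: unipotent}
\sigma^i=1+i\delta \quad \text{on } A.
\end{equation}
We compute the symbols $r_v(\theta)$ in three cases.

\smallskip
\emph{Primes $v \nmid \ell_0\ell_1$.} Here $v$ is unramified in $E$ and $\ord_v(\theta)=0$, so $r_v(\theta)=0$ by \ref{part: local}.

\smallskip
\emph{Primes $v \mid \ell_1$.} By Lemma \ref{lem: primes}\ref{part: ell1}, $v$ splits completely in $M$. So it is unramified in $E$, and $\Fr_v$ is the Frobenius element in $E/M$ of a prime above $v$, which is $z$. Since $\ord_v(\theta)=1$, we get $r_v(\theta)=z$ by \ref{part: local}.

\smallskip
\emph{Primes $v \mid \ell_0$.} By Lemma \ref{lem: primes}\ref{part: ell0}, these primes fall into orbits $\{v,\sigma v,\dots,\sigma^{p-1}v\}$ of size $p$. Fix $v$, and put $x=r_v(\theta)$ and $y=r_v(\zeta)$. By \ref{part: local}, both lie in the inertia group at $v$. This group injects into $\Gal(M/K)$ because $E/M$ is unramified, so $px=py=0$. Since $\theta=\sigma^i(\zeta^i\theta)$, property \ref{part: equivariant} and \eqref{eq: unipotent} give
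\[
r_{\sigma^i v}(\theta)=\sigma^i\, r_v(\zeta^i\theta)=(1+i\delta)(x+iy).
\]
Summing over the orbit, we find
\[
\sum_{i=0}^{p-1} r_{\sigma^i v}(\theta)
= p\,x+\frac{p(p-1)}{2}\,(y+\delta x)+\frac{p(p-1)(2p-1)}{6}\,\delta y=0,
\]
as all three coefficients are multiples of $p$ when $p \geq 5$.

\smallskip
The product formula \ref{part: product} now reads $gz=0$. Since $g$ divides $p-1$ and $pZ=0$, we conclude that $z=0$.
\end{proof}

\begin{rem}
The last condition in \eqref{eq: hypotheses} is necessary for \eqref{eq: injective}. Suppose that it fails, and let $F$ be the subfield of $\Q(\zeta_{\ell_0})$ of degree $p$, so that $\ell_1$ is inert in $F$. A completion of $M$ above $\ell_0$ then contains both a ramified and an unramified cyclic extension of $\Q_{\ell_0}$ of degree $p$, and hence contains all cyclic extensions of degree $p$. So $MF/M$ is split at $T_0$, unramified everywhere, and central over $\Q$. On the other hand, the primes of $M$ above $\ell_1$ have residue degree prime to $p$ by the proof of Lemma \ref{lem: primes}\ref{part: ell1}, which does not use this condition. They therefore do not split in $MF/M$, and \eqref{eq: injective} fails.
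\end{rem}

\end{document}
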